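\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{openq}{Open Question}

\newcommand{\G}{\mathcal{G}}
\newcommand{\MSS}{\textsc{MergeSampleSplit}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\title{\textbf{A Short Proof of Proportional Representation\\ in Ongoing Citizens' Assemblies}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

An ongoing citizens' assembly replaces its members by lot at regular intervals. Kalayc\i{} and Micha (2026) asked for a lottery, over a population in a metric space, that gives everyone the same chance to serve and makes every panel, and every prefix of the panel sequence, proportionally representative. They proved two main theorems. One covers both panels and prefixes, for equal panel sizes, with an approximation factor exponential in the number of panels. The other gives a constant factor for arbitrary sizes, but covers only prefixes.

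We derive both theorems from one short, elementary argument. We replace the metric by a single family of nested groups, draw all participants at once so that each group receives its share rounded down, and then split off the panels one at a time. The argument also proves more: for arbitrary panel sizes, every panel and every prefix satisfies proportionally representative fairness within a factor of $17$. This answers the three numbered open questions of their paper.

\section{Introduction}

A citizens' assembly is a randomly chosen panel that deliberates on behalf of a population. Its selection should treat all individuals equally, and it should give each cohesive part of the population a fair share of the seats. When the assembly is permanent and its members rotate, these shares accumulate. A community forming one thirtieth of the population has no claim on a panel of ten, but it does have a claim on three such panels taken together. This leads to the following question, studied by \citet{KM26}:
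\begin{quote}
\emph{Can one fair lottery honor the claims on each panel together with the claims that accumulate over time?}
\end{quote}

\paragraph{Temporal Sortition.}
In their model, $n$ individuals lie in a metric space, and we draw disjoint panels $P_1,\dots,P_\ell$ of sizes $k_1,\dots,k_\ell$. Representation is measured by \emph{proportionally fair clustering} (PFC), which promises a large coalition one nearby representative, or by \emph{proportionally representative fairness} (PRF), which promises it proportionally many. \citet{KM26} give two polynomial time algorithms that select everyone with the same probability and have the following guarantees.
\begin{enumerate}
\item \emph{Panels and prefixes (their Theorem 4.1).} If all panel sizes are equal, each $P_t$ satisfies $O(4^\ell)$-PFC, and each prefix $P_{\le t}=P_1\cup\dots\cup P_t$ satisfies $O(4^{\ell-t})$-PFC.
\item \emph{Prefixes only (their Theorem 5.1).} For arbitrary panel sizes, each prefix satisfies $O(1)$-PFC. Their analysis gives the constant $19$.
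\end{enumerate}

\paragraph{Technical Challenge and Our Contributions.}
Both original proofs form a separate collection of groups for each prefix, and most of their work goes into reconciling these $\ell$ collections. The first proof nests them, losing a factor of $4$ per level, and then fills the seats while repeatedly restructuring the resulting tree. The second links them into chains and derives priorities from the chains.

We avoid the reconciliation by building one family of nested groups \emph{that does not depend on the panel sizes}. Its levels are distance scales rather than time steps, so the losses form a geometric series. Its key property is that every ball has a nearby group with at least as many members. It is then enough to give each group its proportional number of seats, rounded down. Systematic sampling does this for the union of all panels. The inequality $\floor{x}+\floor{y}\le\floor{x+y}$ lets us divide that union into panels.

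The proof consists of three short lemmas and invokes no outside result. In particular, it needs no fractional assignment, dependent rounding, Birkhoff decomposition or divisibility assumption. It yields $18$-PFC and $17$-PRF for all panels and all prefixes, with arbitrary panel sizes (Theorem~\ref{thm:main}). The PFC bound implies both theorems above. The PRF bound answers Open Questions 1--3 of \citet{KM26} affirmatively.

\paragraph{Related Work.}
The closest work is that of \citet{KM26}, and we know of no other proof of their theorems. The model is theirs, and so is the idea of using nested groups for this problem. Geometrically decreasing radii also appear in their chains. PFC originates with \citet{CFLM19} and PRF with \citet{ALCV24}. For a single panel, \citet{EM25} combined metric proportionality with equal selection probabilities.

Our tools have well-known precedents. Merging clusters at geometrically growing scales is standard in incremental and hierarchical clustering \citep{CCFM04,DL05}. Taking the most populous ball first and enlarging it is the idea behind the algorithm of \citet{CKMN01} for $k$-center with outliers. Our lottery is the systematic sampling of \citet{Madow49}. In spatial statistics, \citet{SO04} apply it along a hierarchical ordering of the plane, and reorder the sample so that its initial segments are well spread. Our algorithm has the same outline, with a hierarchy designed for worst-case guarantees in any metric.

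Rounded-down shares on a hierarchy are studied in multi-level apportionment, where \citet{SSW25} show that they can be maintained as seats are added. Our splitting lemma is a variant that also preserves the shares within each added batch of seats. Finally, \citet{ALPPR24} build nested proportional committees from largest to smallest in the setting of ranked ballots, and we construct our prefixes in the same order.

\section{Preliminaries}\label{sec:prelim}

Write $[m]=\{1,\dots,m\}$. The population is a set $V$ of $n$ individuals with a pseudo-metric $d$, so distinct individuals may be at distance zero. For $y\in V$ and $r\ge0$, let $B(y,r)=\{u\in V: d(y,u)\le r\}$. The \emph{diameter} of a set is the largest distance between two of its members. Two sets \emph{meet} if they intersect. A family of sets is \emph{laminar} if, whenever two of its sets meet, one contains the other.

The panel sizes $k_1,\dots,k_\ell$ are positive integers whose sum $K$ is at most $n$. We seek a distribution over sequences of disjoint panels $P_1,\dots,P_\ell\subseteq V$ with $|P_t|=k_t$.

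\paragraph{Representation Axioms.}
We use both axioms in the form adopted by \citet{KM26}.

\begin{definition}[$\alpha$-PFC]
A panel $P$ of size $k$ satisfies $\alpha$-PFC if every $S\subseteq V$ with $|S|\ge n/k$ has
\[
\min_{v\in S,\;p\in P} d(v,p)\le \alpha\cdot\min_{y\in V}\max_{u\in S}d(u,y).
\]
\end{definition}

\begin{definition}[$\beta$-PRF]
A panel $P$ of size $k$ satisfies $\beta$-PRF if, for every positive integer $q$ and every $S\subseteq V$ with $|S|\ge qn/k$, at least $q$ members of $P$ lie in $\bigcup_{v\in S}B(v,\beta r)$, where $r$ is the diameter of $S$.
\end{definition}

\paragraph{Axioms for Temporal Sortition.}
A distribution is \emph{individually fair} if $\Pr[v\in P_{\le\ell}]=K/n$ for all $v\in V$. It satisfies a representation axiom at the \emph{panel level} if, in every outcome, each $P_t$ satisfies the axiom with $k=k_t$. It does so at the \emph{prefix level} if, in every outcome, each $P_{\le t}$ satisfies the axiom with $k=k_1+\dots+k_t$. The last prefix $P_{\le\ell}$ is called the \emph{global panel}.

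\section{Panel and Prefix Level Representation}\label{sec:main}

In this section we obtain all of these properties from a single algorithm.

\begin{theorem}\label{thm:main}
There is a polynomial time algorithm that, given $V$, $d$ and panel sizes $k_1,\dots,k_\ell$ with sum $K\le n$, outputs a distribution over sequences of disjoint panels $P_1,\dots,P_\ell$ of these sizes such that:
\begin{itemize}
\item in every outcome, each panel $P_t$ satisfies $18$-PFC and $17$-PRF;
\item in every outcome, each prefix $P_{\le t}$ satisfies $18$-PFC and $17$-PRF;
\item every individual belongs to $P_{\le\ell}$ with probability exactly $K/n$.
\end{itemize}
\end{theorem}

\paragraph{Description of the Algorithm.}
The algorithm, \MSS, has three phases. The first builds a laminar family $\G$ of subsets of $V$, which we call \emph{groups}. It examines the at most $n^2$ balls $B(y,r)$ with $r=d(y,u)>0$ for some $u\in V$, each recorded with its center and radius. The \emph{scale} of such a ball is the number $R=4^j$, with $j\in\mathbb{Z}$, for which $r\le R<4r$.

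The other two phases use the groups and ignore the distances. Call a set $P\subseteq V$ \emph{balanced} if
\[
|P\cap G|\ge\floor{\frac{|P|\cdot|G|}{n}}\qquad\text{for every }G\in\G.
\]
The second phase draws a balanced global panel. The third removes $P_\ell,P_{\ell-1},\dots,P_2$ from it in turn, keeping both the removed panel and the remainder balanced.

\begin{algorithm}[H]
\caption{\MSS}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $V$, $d$, panel sizes $k_1,\dots,k_\ell$
\STATE \textbf{Phase 1: Merge}
\STATE Partition $V$ into the parts $B(y,0)$, $y\in V$
\FOR{each scale $R$ that occurs, in increasing order (``round $R$'')}
  \STATE Unmark all parts
  \FOR{each ball of scale $R$, in non-increasing order of cardinality}
    \IF{the ball meets no marked part}
      \STATE Replace the parts that it meets by their union, and mark this union
    \ENDIF
  \ENDFOR
\ENDFOR
\STATE Let $\G$ be the family of all sets that were a part at some time
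\STATE \textbf{Phase 2: Sample}
\STATE Draw a balanced set $Q_\ell$ of size $K$ as in Lemma~\ref{lem:sample}
\STATE \textbf{Phase 3: Split}
\FOR{$t=\ell$ \textbf{down to} $2$}
  \STATE Partition $Q_t$ into balanced sets $P_t$ and $Q_{t-1}$ with $|P_t|=k_t$, as in Lemma~\ref{lem:split}
\ENDFOR
\STATE Set $P_1\leftarrow Q_1$ and \textbf{return} $P_1,\dots,P_\ell$
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:main}}

We prove one lemma for each phase.

\begin{lemma}[Merge]\label{lem:merge}
The family $\G$ is laminar and contains $V$. For all $y\in V$ and $r\ge0$, there is a group $G\in\G$ with
\[
|G|\ge|B(y,r)|\qquad\text{and}\qquad G\subseteq B(y,17r).
\]
\end{lemma}

\begin{proof}
Parts are only ever merged, so $\G$ is laminar.

We claim that all parts have diameter at most $R$ when round $R$ begins, and at most $4R$ throughout that round. The initial parts have diameter $0$. A part marked in round $R$ is a union of unmarked parts, each of diameter at most $R$, that all meet one ball of radius at most $R$. Its diameter is therefore at most $R+2R+R=4R$. The next scale is at least $4R$, so the claim follows by induction.

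Now fix $y$ and $r$. We may assume that $r=d(y,u)$ for some $u$, by decreasing $r$ without changing the ball. If $r=0$, take $G=B(y,0)$. Otherwise, let $R<4r$ be the scale of $B(y,r)$. Just after this ball is examined, it meets a marked part $G$. This part contains the ball that caused it to be marked, which is either $B(y,r)$ or an earlier ball of the same round. Hence $|G|\ge|B(y,r)|$. Since $G$ meets $B(y,r)$ and has diameter at most $4R$, we also have $G\subseteq B(y,r+4R)\subseteq B(y,17r)$.

Applying this to a ball that contains everyone shows that $V\in\G$.
\end{proof}

\begin{lemma}[Sample]\label{lem:sample}
There is a distribution over balanced sets of size $K$ that selects each individual with probability $K/n$.
\end{lemma}

\begin{proof}
Order the population so that the members of each group are consecutive. To do so, store the parts in Phase~1 as lists and concatenate them at each merge. Following this order, hand out tickets numbered $0,\dots,Kn-1$, giving $K$ consecutive tickets to each individual. Draw $s$ uniformly from $\{0,\dots,n-1\}$, and select the holders of the $K$ tickets that are congruent to $s$ modulo $n$.

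Since $K\le n$, the tickets of one individual have $K$ distinct residues. Thus exactly $K$ individuals are selected, and each is selected with probability $K/n$. A group $G$ holds $K|G|$ consecutive tickets, so at least $\floor{K|G|/n}$ of its members are selected.
\end{proof}

\begin{lemma}[Split]\label{lem:split}
For positive integers $a$ and $b$, every balanced set $Q$ of size $a+b$ can be partitioned into balanced sets of sizes $a$ and $b$.
\end{lemma}

\begin{proof}
Start with $Q$ uncolored, and visit the groups in non-decreasing order of size. At a group $G$, color uncolored members of $Q\cap G$ until $G$ has exactly $\floor{a|G|/n}$ red members and exactly $\floor{b|G|/n}$ blue members. We check that this is always possible.

First, neither target has already been exceeded. Let $G_1,\dots,G_m$ be the maximal groups strictly contained in $G$, where possibly $m=0$. By laminarity they are disjoint, and every previously visited group that meets $G$ lies inside one of them. So all colored members of $G$ lie in the sets $G_i$, and no $G_i$ has changed since its own visit. The number of red members of $G$ is therefore
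\[
\sum_{i=1}^m\floor{\frac{a|G_i|}{n}}\le\floor{\frac{a|G|}{n}},
\]
and likewise for blue. Second, there are enough members to reach both targets, because $Q$ is balanced:
\[
|Q\cap G|\ge\floor{\frac{(a+b)|G|}{n}}\ge\floor{\frac{a|G|}{n}}+\floor{\frac{b|G|}{n}}.
\]

The last group visited is $V$, after which $Q$ consists of $a$ red and $b$ blue members. No color is ever changed, so both color classes are balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:sample} and~\ref{lem:split}, the panels are disjoint and have the required sizes, and every panel $P_t$ and every prefix $P_{\le t}=Q_t$ is balanced. Since $P_{\le\ell}=Q_\ell$, Lemma~\ref{lem:sample} also gives individual fairness.

Let $P$ be any balanced set of size $k$, and suppose that $S\subseteq B(y,r)$ and $|S|\ge qn/k$ for a positive integer $q$. With $G$ as in Lemma~\ref{lem:merge},
\[
|P\cap B(y,17r)|\;\ge\;|P\cap G|\;\ge\;\floor{\frac{k|G|}{n}}\;\ge\;\floor{\frac{k|S|}{n}}\;\ge\;q.
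\]
Taking $y$ to be any member of $S$ and $r$ to be the diameter of $S$ gives $17$-PRF. For PFC, take $q=1$, let $y\in V$ minimize $\max_{u\in S}d(u,y)$, and let $r$ be this minimum. Then some $p\in P$ is within $17r$ of $y$, and hence within $18r$ of every member of $S$. This gives $18$-PFC.

Finally, Phase~1 examines at most $n^2$ balls and produces at most $2n-1$ groups, and Phase~3 makes $\ell-1<n$ passes over the groups. The only random choice is $s$, which takes $n$ values. The entire distribution can therefore be listed in polynomial time.
\end{proof}

Like the two theorems that it implies, Theorem~\ref{thm:main} equalizes the probability of serving on \emph{some} panel. For equal panel sizes and without the prefix requirement, the warm-up result of \citet[Corollary~3.2]{KM26} also equalizes the probability of serving on each particular panel, and has a smaller constant for the global panel. We do not claim these refinements, and the first suggests a question.

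\begin{openq}
Is $O(1)$-PRF at both the panel level and the prefix level compatible with $\Pr[v\in P_t]=k_t/n$ for all $v\in V$ and $t\in[\ell]$?
\end{openq}

\section{Conclusion}

Up to a constant factor in distance, the claims of all coalitions, for all panel sizes, are captured by one laminar family. Temporal sortition then reduces to counting seats in nested groups, where the requirements on panels and on prefixes are easily met together. We chose the constants for ease of proof, and their best values remain to be determined. Our lottery also needs the panel sizes in advance. Since the groups themselves do not, they may be useful when the sizes are revealed over time.

\begin{thebibliography}{99}

\bibitem[Aziz et~al.(2024a)]{ALPPR24}
H.~Aziz, P.~Lederer, D.~Peters, J.~Peters, and A.~Ritossa.
Committee monotonicity and proportional representation for ranked preferences.
arXiv:2406.19689, 2024.

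\bibitem[Aziz et~al.(2024b)]{ALCV24}
H.~Aziz, B.~E. Lee, S.~Morota Chu, and J.~Vollen.
Proportionally representative clustering.
In \emph{WINE}, 2024. arXiv:2304.13917.

\bibitem[Charikar et~al.(2001)]{CKMN01}
M.~Charikar, S.~Khuller, D.~M. Mount, and G.~Narasimhan.
Algorithms for facility location problems with outliers.
In \emph{SODA}, 2001.

\bibitem[Charikar et~al.(2004)]{CCFM04}
M.~Charikar, C.~Chekuri, T.~Feder, and R.~Motwani.
Incremental clustering and dynamic information retrieval.
\emph{SIAM Journal on Computing}, 33(6):1417--1440, 2004.

\bibitem[Chen et~al.(2019)]{CFLM19}
X.~Chen, B.~Fain, L.~Lyu, and K.~Munagala.
Proportionally fair clustering.
In \emph{ICML}, 2019. arXiv:1905.03674.

\bibitem[Dasgupta and Long(2005)]{DL05}
S.~Dasgupta and P.~M. Long.
Performance guarantees for hierarchical clustering.
\emph{Journal of Computer and System Sciences}, 70(4):555--569, 2005.

\bibitem[Ebadian and Micha(2025)]{EM25}
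S.~Ebadian and E.~Micha.
Boosting sortition via proportional representation.
In \emph{AAMAS}, 2025.

\bibitem[Kalayc\i{} and Micha(2026)]{KM26}
Y.~H. Kalayc\i{} and E.~Micha.
Temporal panel selection in ongoing citizens' assemblies.
arXiv:2602.16194, 2026.

\bibitem[Madow(1949)]{Madow49}
W.~G. Madow.
On the theory of systematic sampling, II.
\emph{Annals of Mathematical Statistics}, 20(3):333--354, 1949.

\bibitem[Schmidt-Kraepelin et~al.(2025)]{SSW25}
U.~Schmidt-Kraepelin, W.~Suksompong, and S.~Wijaya.
On multi-level apportionment.
arXiv:2511.10000, 2025.

\bibitem[Stevens and Olsen(2004)]{SO04}
D.~L. Stevens, Jr. and A.~R. Olsen.
Spatially balanced sampling of natural resources.
\emph{Journal of the American Statistical Association}, 99(465):262--278, 2004.

\end{thebibliography}

\end{document}
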